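# PRESCRIBING THE DETERMINANTS OF THE LAPLACIAN ON FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed manifold of dimension $n\ge 4$. We show that the determinants of the de Rham Laplacian in degrees $0,\dots,\lfloor n/2\rfloor-1$ can be given arbitrary positive values by changing a metric inside a small ball while keeping its volume. Thus none of these determinants has a global maximum or minimum, and the only universal constraints on the determinants on forms are those coming from Hodge theory and analytic torsion. In odd dimensions, any finite number of derivatives of the zeta functions at non-positive integers can be prescribed at once. We also show that for odd $n\ge5$ the round sphere, a local extremum for the determinant of the conformal Laplacian, is not a global one.

## 1. Introduction.

On a closed surface, the determinant of the Laplacian singles out the canonical geometry. At fixed area it is maximized in each conformal class by constant curvature [On], [OPS]. For conformally covariant operators there are global results within a conformal class in dimensions four and six [BCY], [Br], [CY].

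When the conformal class may vary, the known results are mostly local. The round $3$-sphere is a local maximum for the scalar Laplacian [Ri], [Ok1]. Every odd-dimensional round sphere is a local extremum for the conformal Laplacian [Ok1], [MØ]. For forms, Okikiolu and Wang [OW] used the calculus of [Ok2] to find the principal symbol of the Hessian of the zeta function. They announced as a consequence that, for odd $n$, every critical metric of $(-1)^{(n-1)/2}\log\det\Delta_p$ has finite index.

This leaves the global questions open. Do the determinants on forms have extremal metrics? Is any combination of them, apart from analytic torsion, bounded on one side? We answer both questions in every dimension $n\ge4$ by finding the joint range of the determinants.

We first fix notation. Let $M$ be closed and connected, of dimension $n$. Let $\chi$ be a unitary character of $\pi_1(M)$, possibly trivial, and let $L_\chi$ be its flat line bundle. Write $\Delta_p(g)=d^*d+dd^*$ for the Laplacian on $p$-forms with values in $L_\chi$. Summing over its non-zero eigenvalues, with complex multiplicity, set

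$$
Z_p(g,s)=\sum\lambda_i^{-s},\qquad \det\Delta_p(g)=e^{-Z_p'(g,0)},\qquad m=\lfloor n/2\rfloor. \tag{1.1}
$$

**Theorem 1.** *Let $n\ge4$. Let $g_0$ be a metric on $M$, let $U\subset M$ be a non-empty open set, and let $d_0,\dots,d_{m-1}$ be positive numbers. Then there is a smooth metric $g$, equal to $g_0$ outside $U$ and of the same volume as $g_0$, such that*

$$
\det\Delta_p(g)=d_p,\qquad p=0,\dots,m-1 .
$$

The number $m$ cannot be increased in general. If $M$ is oriented, Hodge theory shows that $y_p=\log\det\Delta_p$ satisfies

$$
y_p=y_{n-p},\qquad \sum_{p=0}^n(-1)^py_p=0. \tag{1.2}
$$

Suppose also that $n$ is odd and $H^p(M,L_\chi)=0$ for $0<p<n$. Then on metrics of unit volume

$$
\sum_{p=0}^n(-1)^p\,p\,y_p=\text{constant}. \tag{1.3}
$$

This is the invariance of analytic torsion [RS], and the constant is identified in [Ch], [Mü]. These equations determine all the $y_p$ from the first $m$.

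**Corollary.** *Let $n\ge4$, and consider metrics of unit volume on $M$.*

*(a) For each $p=0,\dots,n$, the function $\det\Delta_p$ takes every positive value.*

*(b) Let $M$ be oriented. If $n$ is odd, assume $H^p(M,L_\chi)=0$ for $0<p<n$. Then the range of $(y_0,\dots,y_n)$ is the whole affine space defined by (1.2) and, for odd $n$, (1.3). In particular, a linear combination of the $y_p$ which is bounded above or below is constant.*

The functionals studied in [OW] include higher derivatives of the zeta function. In odd dimensions these can be prescribed together with the determinants.

**Theorem 2.** *Let $n\ge5$ be odd and let $J\ge1$. Given $g_0$ and $U$ as above, the numbers*

$$
(d/ds)^lZ_p(g,s)\big|_{s=-j},\qquad 0\le p<m,\quad 0\le j\le J,\quad 1\le l\le J,
$$

*can simultaneously be given arbitrary real values by a metric $g$ which equals $g_0$ outside $U$ and has the same volume.*

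The calculation used in dimensions $n\equiv3\pmod 4$ also applies to the conformal Laplacian $Y=\Delta_0+\frac{n-2}{4(n-1)}\operatorname{Scal}$ on functions. For odd $n$ and $Y>0$, its determinant is conformally invariant. By [Ok1], the round metric on $S^n$ is a local minimum of $(-1)^{(n-1)/2}\log\det Y$.

**Theorem 3.** *For odd $n\ge5$, the functional $(-1)^{(n-1)/2}\log\det Y$ is unbounded below on the homogeneous metrics of positive scalar curvature on $S^n$.*

The closest earlier result we know is that of Gursky and Malchiodi [GM]. They show that one combination of determinants, the half-torsion, is unbounded in both directions in every four-dimensional conformal class. Finitely many eigenvalues can be prescribed [CdV], [Gu], but this does not control a determinant.

Our metrics contain long cylindrical necks. It is known that a neck contributes its length times a spectral invariant of its cross-section, the Casimir energy. See [Ha], [MM], and also [FR], where this is used to study extremal Euclidean boxes. The main new step here is to find cross-sections, embedded in a ball, whose contributions positively span $\mathbb R^m$.

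In Section 2 we introduce coordinates in which products of surfaces form a triangular system. This reduces the problem to producing one missing sign. Section 3 gives the zeta function of a metric with several necks. Section 4 proves Theorem 1 for even $n$. Section 5 contains two inequalities for the $3$-sphere, which are used in Sections 6 and 7 for the odd-dimensional results.

Theorem 1 is false on $S^2$. In dimension three we treat non-trivial characters in Section 8. We do not decide whether the untwisted determinant is bounded above in that dimension.

## 2. The heat trace of a neck.

Let $f$ be a continuous function on $(0,\infty)$ which is $O(t^{-1/2})$ at infinity and has an asymptotic expansion at zero in the powers $t^{i-n/2}$, $i\ge0$. Set

$$
\mathcal Mf(s)=\int_0^\infty t^{s-1}f(t)\,dt,\qquad \Re s<1/2,
$$

where the integral over $(0,1)$ is continued meromorphically from large $\Re s$. For $b\ge1/2$ and $c>0$,

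$$
\mathcal M(t^{-b})=0,\qquad \mathcal M(t^{-b}e^{-ct})=\Gamma(s-b)\,c^{\,b-s}. \tag{2.1}
$$

If $n$ is odd, $\mathcal Mf$ is holomorphic at the non-positive integers. For real $\lambda$ define

$$
D_\lambda f=-\frac d{ds}\Big|_{s=0}\frac{e^{-\lambda s}\mathcal Mf(s)}{\Gamma(s)}=D_0f+\lambda f_0, \tag{2.2}
$$

where $f_0$ is the constant term in the expansion of $f$. If $f_0=0$, then $D_\lambda f=-\mathcal Mf(0)$.

Let $N$ be a closed oriented Riemannian manifold of dimension $d$. Write $K_p(t)$ for its untwisted heat trace on $p$-forms, including zero modes. Since $K_p=K_{d-p}$, there is a unique polynomial $\theta_N(t)$ in $w$, of degree at most $d/2$, such that

$$
\sum_pK_p(t)z^p=(1+z)^d\,\theta_N(t),\qquad w=\frac z{(1+z)^2}.
$$

It is multiplicative under Riemannian products. Write $e(N)$ for the Euler characteristic, so that $K_1=2K_0-e(N)$ on a surface. Then

$$
\theta_N=\begin{cases}K_0,& d=1,\\ K_0-e(N)\,w,& d=2,\\ K_0\,(1-2w)+(K_1-K_0)\,w,& d=3.\end{cases}\tag{2.3}
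$$

Let $\mathcal P$ be the space of real polynomials in $w$ of degree less than $m$. For $v\in\mathcal P$, let $[v]_p$ be the coefficient of $z^p$ in $(1+z)^nv$. Since $[w^q]_p=\binom{n-2q}{p-q}$, the map

$$
v\longmapsto([v]_0,\dots,[v]_{m-1}) \tag{2.4}
$$

is an isomorphism from $\mathcal P$ to $\mathbb R^m$. The two binomial coefficients which appear in the symbol computed in [OW] are $[1]_p$ and $[w]_p$.

**Definition 2.1.** A *cross-section* is a Riemannian product

$$
\Sigma=N\times(\mathbb R/a\mathbb Z)^{k-1},\qquad k\ge2,\quad a>0,\quad \dim N=n-k.
$$

Here $N$ is a point, a product of closed connected oriented surfaces, or a closed connected oriented $3$-manifold.

**Lemma 2.2.** *Every cross-section is diffeomorphic to a hypersurface of $\mathbb R^n$.*

*Proof.* Suppose $X^d\subset\mathbb R^{d+1}$ and $W^{d'}\subset\mathbb R^{d'+1}$ are closed hypersurfaces. A collar embeds $X\times\mathbb R$ in $\mathbb R^{d+1}$. Hence $X\times\mathbb R^{d'+1}$, and with it $X\times W$, embeds in $\mathbb R^{d+d'+1}$.

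Circles and oriented surfaces are hypersurfaces. An oriented closed $3$-manifold $N$ embeds in $\mathbb R^5$ [Hi]. Its oriented normal plane bundle has zero Euler class and so is trivial. Thus $N\times S^1$ is a hypersurface of $\mathbb R^5$. Taking products proves the lemma. ∎

By Poisson summation, the heat trace per unit volume on $p$-forms of $\Sigma\times\mathbb R$ is $[F_\Sigma(t)]_p$, where

$$
F_\Sigma(t)=\tau(t)\frac{\theta_N(t)}{\operatorname{Vol}N}\in\mathcal P,\qquad
\tau(t)=(4\pi t)^{-k/2}\sum_{\nu\in\mathbb Z^{k-1}}e^{-a^2|\nu|^2/4t}. \tag{2.5}
$$

The function $\tau-(4\pi t)^{-k/2}$ is positive and vanishes to infinite order at zero. So (2.1) gives

$$
\mathcal M\tau(s)>0\quad\text{for real }s\le0,\qquad D_\lambda\tau=-\mathcal M\tau(0)<0. \tag{2.6}
$$

**Lemma 2.3.** *For $1\le q<m$ there are cross-sections for which $F_\Sigma$ has degree $q$ and leading coefficient $c\tau$, with the constant $c$ of either sign. For $q=0$ this holds with $c=1$.*

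*Proof.* Take $N=N_1\times\dots\times N_q$, with each $N_i$ a surface of genus zero or two. Then $k=n-2q\ge2$. By (2.3), $c=(-1)^q\prod e(N_i)/\operatorname{Vol}N$. ∎

The only sign missing from this triangular system is in degree zero.

## 3. Calculation of the zeta function.

We use three standard properties of heat kernels. Consider a family of complete manifolds, with flat unitary line bundles, whose injectivity radii are uniformly bounded below. Assume that the curvature and each of its derivatives are uniformly bounded. Let $\kappa(t,y)$ be the trace of the heat kernel on $p$-forms at $(y,y)$. Then, with uniform constants:

1. $0\le\kappa(t,y)\le C$ for $t\ge1$.
2. The expansion of $\kappa$ at $t=0$ is uniform to every order, with bounded coefficients.
3. If the balls of radius $d\ge1$ about $y$ and $y'$ are isometric, together with their line bundles, then for all $t>0$

$$
|\kappa(t,y)-\kappa(t,y')|\le Ce^{-cd^2/t}. \tag{3.1}
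$$

These follow from the local parametrix and finite propagation speed; see [CGT], [LS, §2].

Fix $g_0$, $U$ and cross-sections $\Sigma_1,\dots,\Sigma_I$. Choose a metric $g_1$ which equals $g_0$ outside $U$, is Euclidean on a ball in $U$, and has

$$
\eta=\operatorname{Vol}(g_0)-\operatorname{Vol}(g_1)>0.
$$

For example, interpolate in a chart between $g_0$ and a small multiple of the Euclidean metric.

By Lemma 2.2, the $\Sigma_i$ embed disjointly in the open unit ball $B\subset\mathbb R^n$. Choose a metric $\gamma$ on $B$ which is Euclidean near $\partial B$ and is the product metric on disjoint collars $\Sigma_i\times[-1,1]$. For large $R$ the metric $G_1=R^2g_1$ contains a Euclidean copy of $B$ inside $U$. Replace $G_1$ by $\gamma$ on this copy. Set

$$
V=\eta R^n-\operatorname{Vol}(B,\gamma)+\operatorname{Vol}(B),\qquad
\mathcal S=\Big\{x\in[0,1]^I:\sum x_i=1\Big\}.
$$

For $x\in\mathcal S$, insert at $\Sigma_i\times\{0\}$ a cylinder of volume $x_iV$, and call the resulting metric $G$. Explicitly, replace $du^2$ on the $i$th collar by $(1+\ell_i\phi(u))^2du^2$. Here $\ell_i=x_iV/\operatorname{Vol}\Sigma_i$, and $\phi\in C_c^\infty(-1,1)$ is non-negative with integral one.

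The metric

$$
g_{R,x}=R^{-2}G
$$

depends smoothly on $x$, equals $g_0$ outside $U$, and has the same volume as $g_0$. The kernel of $\Delta_p$ has constant dimension. So the derivatives of $Z_p(g_{R,x},s)$ at the non-positive integers are continuous in $x$.

**Lemma 3.1.** *For $0\le p\le n$ and $\Re s<1/2$,*

$$
Z_p(g_{R,x},s)-Z_p(g_1,s)=\frac{R^{-2s}}{\Gamma(s)}\Big(V\sum_ix_i[\mathcal MF_{\Sigma_i}(s)]_p+E(s)\Big). \tag{3.2}
$$

*At each non-positive integer, $E$ has at most a simple pole, and no pole if $n$ is odd. Each of its Laurent coefficients there is $O(R^{n-1/4})$, uniformly in $x$.*

*Proof.* Let $H$ and $H_1$ be the heat traces on $p$-forms for $G$ and $G_1$, and put

$$
r(t)=H(t)-H_1(t)-V\sum_ix_i[F_{\Sigma_i}(t)]_p.
$$

The zero modes of $H$ and $H_1$ cancel, so (3.2) holds with $E=\mathcal Mr$. We estimate $r$.

The manifolds $(M,G)$, $(M,G_1)$ and $\Sigma_i\times\mathbb R$ have uniformly bounded geometry. Divide $(M,G)$ into $M\setminus B$, the inserted cylinders, and a remaining piece of fixed volume. On $M\setminus B$, compare its heat kernel with that of $G_1$. On the $i$th cylinder, compare it with that of $\Sigma_i\times\mathbb R$.

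In each of these regions, the points within distance $d\ge1$ of the boundary have volume at most $Cd^n$. Apply (3.1) at distance at least one from the boundary, and properties 1 and 2 elsewhere. It follows that $r$ has a uniform expansion at zero with bounded coefficients, and that

$$
|r(t)|\le Ct^{n/2},\qquad t\ge1. \tag{3.3}
$$

In particular, the interval $(0,1)$ contributes $O(1)$ to each Laurent coefficient of $E$.

For large times we need a bound on small eigenvalues. The first eigenvalue on exact forms of a given degree is

$$
\inf_{\omega\ne0\text{ exact}}\ \sup_{d\psi=\omega}\frac{\|\omega\|^2}{\|\psi\|^2}.
$$

As in [Do], this involves the metric only through $L^2$ norms. Since $C^{-1}G_1\le G\le CR^{2n}G_1$, all positive eigenvalues for $G$ and $G_1$ exceed $R^{-b}$, for a fixed $b$ and all large $R$.

Now $H_1(R)$ is the heat trace of $g_1$ at time $1/R$, so it is $O(R^{n/2})$. Also $F_{\Sigma_i}(t)=O(t^{-1/2})$. Hence (3.3) gives $H(R)=O(R^{n-1/2})$. The eigenvalue bound then yields

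$$
|r(t)|\le CR^{n-1/2}e^{-R^{-b}(t-R)}+CR^nt^{-1/2},\qquad t\ge R. \tag{3.4}
$$

Using (3.3) on $[1,R]$ and (3.4) on $[R,\infty)$, we obtain for integers $j,l\ge0$

$$
\int_1^\infty t^{-j-1}(\log t)^l\,|r(t)|\,dt=O\big(R^{n-1/2}(\log R)^{l+1}\big).
$$

This proves the lemma. ∎

In particular, with $\lambda=2\log R$,

$$
\log\det\Delta_p(g_{R,x})=V\sum_ix_i[D_\lambda F_{\Sigma_i}]_p+O(R^{n-1/4}\log R). \tag{3.5}
$$

The next lemma passes from approximate to exact values. We use the $\ell^1$ norm on $\mathbb R^d$.

**Lemma 3.2.** *Suppose the convex hull of $v_1,\dots,v_I\in\mathbb R^d$ contains the closed ball of radius $\varepsilon$ about zero. If $\Phi:\mathcal S\to\mathbb R^d$ is continuous and $|\Phi(x)-\sum x_iv_i|\le\varepsilon$, then $\Phi$ has a zero.*

*Proof.* Choose preimages, under $x\mapsto\sum x_iv_i$, of the centre and the vertices of the ball. Extending affinely in each orthant gives a continuous right inverse $\iota$ on the ball. The map $y\mapsto y-\Phi(\iota(y))$ sends the ball into itself. By Brouwer's theorem it has a fixed point $y$, and then $\Phi(\iota(y))=0$. ∎

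## 4. Proof of Theorem 1 in even dimensions.

**Lemma 4.1.** *Let $n\ge4$ be even. There are finitely many cross-sections, and a constant $c>0$, such that for all large $\lambda$ the convex hull of the $D_\lambda F_{\Sigma_i}$ contains the ball of radius $c\lambda^{-m}$ about zero in $\mathcal P$.*

*Proof.* The heat trace of the unit $2$-sphere has the expansion [Mul]

$$
K(t)\sim e^{t/4}\Big(\frac1t+\sum_{i\ge0}\frac{(1-2^{-2i-1})|B_{2i+2}|}{(i+1)!}\,t^i\Big),
$$

where the $B_{2i+2}$ are Bernoulli numbers. All coefficients of $K$ are therefore positive.

Let $N$ be the round $2$-sphere of radius $\rho$. Let $\widetilde N$ be a fixed surface of genus two, with scalar heat trace $\widetilde K$. Form cross-sections $\Sigma$ and $\widetilde\Sigma$ from them, with $k=n-2$ and $a=1$. The Euler characteristics cancel in (2.3), so

$$
f:=\operatorname{Vol}(N)F_\Sigma+\operatorname{Vol}(\widetilde N)F_{\widetilde\Sigma}=\tau(t)\big(K(t/\rho^2)+\widetilde K(t)\big)
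$$

is independent of $w$. Since $k$ is even, the constant term of $f$ at $t=0$ is $c_1\rho^{-k}+c_2$ with $c_1>0$. Fix $\rho$ so small that this is positive. By (2.2), $D_\lambda f\ge1$ for large $\lambda$.

Add to $\Sigma$ and $\widetilde\Sigma$ the cross-sections of Lemma 2.3. By (2.6), they supply a negative constant and polynomials of each degree $1,\dots,m-1$ with leading coefficients of both signs. These leading coefficients do not depend on $\lambda$, and the other coefficients are $O(\lambda)$.

Given $v\in\mathcal P$ with $|v|\le1$, remove its coefficients from the top degree downward by subtracting non-negative multiples of these polynomials. What remains is a constant of size $O(\lambda^{m-1})$, and constants of both signs are available. Thus $v$ is a non-negative combination of the $D_\lambda F_{\Sigma_i}$ whose coefficients sum to $O(\lambda^m)$. Zero also lies in the convex hull, and the lemma follows. ∎

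*Proof of Theorem 1 for even $n$.* Use these cross-sections in Section 3, and put

$$
\Phi(x)=V^{-1}\big(\log\det\Delta_p(g_{R,x})-\log d_p\big)_{0\le p<m}.
$$

By (2.4) and (3.5), $\Phi(x)$ differs from $\sum x_iD_\lambda F_{\Sigma_i}$ by $O(R^{-1/4}\log R)$. For large $R$ this is smaller than $c\lambda^{-m}$. Lemma 3.2 gives an $x$ with $\Phi(x)=0$. ∎

## 5. Two inequalities for the three-sphere.

On the unit $3$-sphere, the Laplacian on functions has eigenvalues $i^2-1$ with multiplicity $i^2$, for $i\ge1$. On coexact $1$-forms it has eigenvalues $i^2$ with multiplicity $2(i^2-1)$; see [IT]. Hence

$$
K_0=e^t\vartheta(t),\qquad \vartheta(t)=\sum_{i\ge1}i^2e^{-ti^2},\qquad K_1-K_0=-1+2\sum_{i\ge1}(i^2-1)e^{-ti^2}.
$$

Fix an even integer $h\ge2$. For $|c|\le1$ define

$$
A(c)=-\mathcal M\big(t^{-h}e^{-ct}\vartheta\big)(0),\qquad \beta=-\tfrac12\,\mathcal M\big(t^{-h}(K_1-K_0)\big)(0).
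$$

**Lemma 5.1.**

*(a) $A(-1)>\beta>0$.*

*(b) If $n=2h+3$ and $c=\frac{n-4}{2(n-1)}$, then $A(c)>0$.*

*Proof.* Let $\zeta$ be the Riemann zeta function. The Mellin transform of $\vartheta$ is $\Gamma(s)\zeta(2s-2)$. For integers $q\ge0$, the functional equation gives

$$
-\Gamma(s)\zeta(2s-2)\big|_{s=-q}=\frac{(2q+2)!\,\zeta(2q+3)}{q!\,(2\pi)^{2q+2}}.
$$

For $0\le q\le h$, let $b_q$ be this positive number divided by $(h-q)!$. Expanding $e^{-ct}$ and using $\zeta(0)=-1/2$, we get

$$
A(c)=\sum_{q=0}^hb_q(-c)^{h-q}+\frac{(-c)^{h+1}}{2(h+1)!}-\sum_{l\ge2}\frac{(l-1)!\,\zeta(2l-2)}{(h+l)!}(-c)^{h+l}. \tag{5.1}
$$

The terms of the last series come from convergent integrals of functions of one sign, and the series converges absolutely. This justifies the termwise integration. In the same way,

$$
\beta=-\Gamma(s)\big(\zeta(2s-2)-\zeta(2s)\big)\big|_{s=-h}=b_h+\frac{b_{h-1}}h>0. \tag{5.2}
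$$

(a) We have

$$
\sum_{l\ge2}\frac{(l-1)!}{(h+l)!}=\frac1{h\,(h+1)!},\qquad \sum_{l\ge2}\big(\zeta(2l-2)-1\big)=\frac34.
$$

So at $c=-1$ the last series in (5.1) is at most

$$
\frac1{h(h+1)!}+\frac3{4(h+2)!}.
$$

Using $h\ge2$, (5.2) and $\pi^2<10$, we conclude that

$$
h!\,\big(A(-1)-\beta\big)\ge h!\Big(b_0+\frac{b_1}2\Big)-\frac3{4(h+1)(h+2)}\ge\frac1{2\pi^2}+\frac3{2\pi^4}-\frac1{16}>0.
$$

(b) Here $0<c<1/2$ and $n\ge7$, so

$$
\frac c{h+3/2}=\frac{n-4}{n(n-1)}\le\frac1{14},\qquad \frac c{h+1}=\frac{n-4}{(n-1)^2}\le\frac1{12}.
$$

For $1\le q\le h$,

$$
\frac{c\,b_{q-1}}{b_q}=\frac{4\pi^2cq}{(h-q+1)(2q+1)(2q+2)}\,\frac{\zeta(2q+1)}{\zeta(2q+3)}
\le\frac{\pi^2\zeta(3)\,c}{(h-q+1)(q+3/2)}\le\frac{\pi^2\zeta(3)}{14}<1.
$$

Pair the terms of the first sum in (5.1), starting from $q=h$. Since $h$ is even, that sum is at least $b_0c^h$. The last series alternates with decreasing terms, so it is at most its first term. Therefore

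$$
A(c)\ge\frac{c^h}{h!}\Big(\frac{\zeta(3)}{2\pi^2}-\frac1{24}-\frac{\zeta(2)}{144}\Big).
$$

The first term in the bracket exceeds $0.06$, and the other two total less than $0.054$. ∎

## 6. Proof of Theorems 1 and 2 in odd dimensions.

**Lemma 6.1.** *Let $n\ge5$ be odd and let $j\ge0$ be an integer. The closed convex cone $\mathcal C$ generated by the vectors $\mathcal MF_\Sigma(-j)$ is all of $\mathcal P$.*

*Proof.* By Lemma 2.3 and (2.6), $\mathcal C$ contains $1$. It also contains polynomials of each degree $1,\dots,m-1$ with either leading sign. It is therefore enough to show that $-1\in\mathcal C$.

We first pass to two limits. In (2.5),

$$
\tau(t)-(4\pi t)^{-k/2}=a^{-k}\varphi(t/a^2),
$$

where $\varphi$ vanishes to infinite order at zero and is $O(t^{-1/2})$ at infinity. Since $|\theta_N(t)|\le C(1+t^{-n/2})$, letting $a\to\infty$ gives

$$
\mathcal M\big(t^{-k/2}\theta_N\big)(-j)\in\mathcal C. \tag{6.1}
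$$

Next let $N$ run through closed oriented hyperbolic manifolds, of dimension two or three, whose injectivity radius $d$ tends to infinity. Such manifolds exist by residual finiteness. Define $\theta_{\mathbb H}$ from the pointwise heat traces of hyperbolic space. By (3.1),

$$
\big|\theta_N/\operatorname{Vol}N-\theta_{\mathbb H}\big|\le Ce^{-cd^2/t}.
$$

The integral of the right side against $t^{-j-k/2-1}$ tends to zero. So (6.1) also holds for $\theta_{\mathbb H^2}$ and $\theta_{\mathbb H^3}$.

These are given by the classical formulas below; see [Lo] for the second.

$$
\theta_{\mathbb H^2}=\frac1{4t}\int_0^\infty\frac{e^{-t(u^2+1/4)}}{\cosh^2\pi u}\,du+\frac w{2\pi},
$$

$$
\theta_{\mathbb H^3}=(4\pi t)^{-3/2}\big(e^{-t}(1-2w)+(2+4t)w\big).
$$

The first follows from the Plancherel density $(2\pi)^{-1}u\tanh\pi u$, an integration by parts, and the Gauss–Bonnet theorem.

Put $\sigma=n/2+j$. By (2.1), $\mathbb H^2$ contributes a positive multiple of

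$$
\Gamma(-\sigma)\int_0^\infty\frac{(u^2+1/4)^\sigma}{\cosh^2\pi u}\,du
$$

to $\mathcal C$. If $\Gamma(-\sigma)<0$, the proof is complete.

Otherwise $\sigma=h+3/2$ with $h$ even, and $h\ge2$ because $\sigma\ge5/2$. Now $\mathbb H^3$ contributes a positive multiple of $\Gamma(-\sigma)(1-2w)$, so $1-2w\in\mathcal C$. By (2.3) and (6.1), the unit $3$-sphere contributes

$$
-A(-1)(1-2w)-2\beta w=-\big(A(-1)-\beta\big)(1-2w)-\beta.
$$

By Lemma 5.1(a), adding a positive multiple of $1-2w$ leaves the negative constant $-\beta$. ∎

*Proof of Theorem 2.* For a $\mathcal P$-valued function $u(s)$, let $\mathcal Ju$ be the list of derivatives $u^{(l)}(-j)$ with $0\le j\le J$ and $0\le l<J$. We claim that the vectors $\mathcal J\mathcal MF_\Sigma$ positively span the space of all such lists.

If not, there are linear functionals $\Lambda_{jl}$ on $\mathcal P$, not all zero, such that

$$
\sum_{j,l}\Lambda_{jl}\big((\mathcal MF_\Sigma)^{(l)}(-j)\big)\ge0 \tag{6.2}
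$$

for every $\Sigma$. Among the non-zero $\Lambda_{jl}$, choose the largest $j$ and then the largest $l$.

Scaling the lengths in $\Sigma$ by $\varepsilon$ gives another cross-section and multiplies $\mathcal MF_\Sigma(s)$ by $\varepsilon^{2s-n}$. Apply (6.2) to the scaled cross-section, divide by $\varepsilon^{-2j-n}|2\log\varepsilon|^l$, and let $\varepsilon\to0$. This gives

$$
(-1)^l\Lambda_{jl}\big(\mathcal MF_\Sigma(-j)\big)\ge0
$$

for every $\Sigma$, contrary to Lemma 6.1. The claim follows.

We can thus choose finitely many $\Sigma_i$ such that the convex hull of the $\mathcal J\mathcal MF_{\Sigma_i}$ contains a ball about zero. Use them in Section 3. By (2.4), we may regard $Z=(Z_0,\dots,Z_{m-1})$ as $\mathcal P$-valued. Lemma 3.1 gives

$$
\mathcal J\Big(\Gamma(s)R^{2s}\big(Z(g_{R,x},s)-Z(g_1,s)\big)\Big)=V\sum_ix_i\,\mathcal J\mathcal MF_{\Sigma_i}+O(R^{n-1/4}). \tag{6.3}
$$

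At each $s=-j$, the difference of zeta functions vanishes and $\Gamma$ has a simple pole. So prescribing the derivatives in Theorem 2 is equivalent to prescribing the left side of (6.3). The required value $\xi_R$ is $O((\log R)^J)$, since $R^{-2j}\le1$.

Subtract $\xi_R$ from (6.3) and divide by $V$. For large $R$, Lemma 3.2 applies and gives the metric. ∎

Theorem 1 for odd $n$ is the case $j=0$, $l=1$.

*Proof of the Corollary.* (a) In both parities we have found cross-sections for which the convex hull of the $D_\lambda F_{\Sigma_i}$ contains a ball of radius $c\lambda^{-m}$. The functional $v\mapsto[v]_p$ is non-zero for each $0\le p\le n$. By (3.5), the maximum and minimum of $\log\det\Delta_p(g_{R,x})$ over $\mathcal S$ therefore tend to $+\infty$ and $-\infty$ as $R\to\infty$. Since $\mathcal S$ is connected, every value is attained.

(b) Given $y_0,\dots,y_{m-1}$, the equations (1.2) and, for odd $n$, (1.3) determine the remaining $y_p$. So the assertion follows from Theorem 1. ∎

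## 7. Proof of Theorem 3.

Consider the Hopf fibration of $S^n$ with fibre $S^d$. Take $d=1$ if $n\equiv1\pmod4$, and $d=3$ if $n\equiv3\pmod4$. Let $g_R$ agree with the round metric on the fibres and be $R^2$ times the round metric on the horizontal spaces. These metrics are homogeneous, and O'Neill's formula shows that their scalar curvature is positive for large $R$.

As $R\to\infty$, the volume tends to infinity and $g_R$ converges smoothly, in the pointed sense, to $S^d\times\mathbb R^{n-d}$. Let $\kappa_R(t)$ be the diagonal value of the heat kernel of $Y$ for $g_R$, and let $\kappa(t)$ be the value for the limit. Then

$$
\log\det Y=-\operatorname{Vol}(g_R)\,\mathcal M\kappa_R(0).
$$

Moreover $\kappa_R\to\kappa$ locally uniformly on $(0,\infty)$, and the expansions at zero converge with uniform remainders.

If $d=1$, then

$$
\kappa=(4\pi t)^{-n/2}\sum_{\nu\in\mathbb Z}e^{-\pi^2\nu^2/t},
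$$

so $\mathcal M\kappa(0)>0$ as in (2.6). Fatou's lemma on $[1,\infty)$ gives $\liminf\mathcal M\kappa_R(0)>0$. Hence $\log\det Y\to-\infty$.

If $d=3$, the potential in $Y$ tends to $\frac{3(n-2)}{2(n-1)}=1+c$, with $c$ as in Lemma 5.1(b). Thus $Y\ge1$ for large $R$, and dominated convergence gives $\mathcal M\kappa_R(0)\to\mathcal M\kappa(0)$. With $h=(n-3)/2$,

$$
\kappa=\frac{(4\pi t)^{-h}e^{-ct}\vartheta(t)}{2\pi^2}.
$$

So $-\mathcal M\kappa(0)$ is a positive multiple of $A(c)$, which is positive by Lemma 5.1(b). Hence $\log\det Y\to+\infty$. ∎

## 8. Dimension three.

When $n=3$ the $3$-sphere is not available as a factor of a cross-section. A non-trivial character can supply the missing sign instead.

**Proposition 8.1.** *Let $M$ be a closed oriented $3$-manifold and let $\chi$ be non-trivial. Then $\det\Delta_0$ takes every positive value on metrics of unit volume.*

*Proof.* Since $Z_0(g,0)=0$, the determinant is scale invariant. Choose an embedded loop on which $\chi=e^{i\phi}$ with $\cos\phi\le-1/2$. This is possible because every non-trivial subgroup of the circle contains such an element.

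Give the boundary of a tubular neighborhood of the loop the flat rectangular metric with longitude $1$ and meridian $a$. Insert a neck of volume $V$ along this torus. Repeat the proof of Lemma 3.1 with the rest of $M$ fixed. Now $r(t)=O(t^{1/2})$ for $t\ge1$, and we split the time integral at $t=V$. This gives

$$
\log\det\Delta_0=-\frac V{2\pi}\sum_{\nu\in\mathbb Z^2\setminus0}\frac{\cos(\nu_1\phi)}{(\nu_1^2+a^2\nu_2^2)^{3/2}}+O(V^{1/2}\log V).
$$

As $a\to\infty$, the sum tends to

$$
2\sum_{\nu\ge1}\nu^{-3}\cos\nu\phi\le2\big(\zeta(3)-\tfrac32\big)<0.
$$

So for fixed large $a$ the determinant tends to infinity with $V$. A contractible loop gives the same formula with $\phi=0$, and then the determinant tends to zero. The space of metrics is connected, so every positive value is attained. ∎

For the trivial character, the proofs above give no metrics of large determinant in dimension three. They leave open whether the round $3$-sphere is a global maximum.
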